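\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\opp}{\operatorname{opp}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
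\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sch}{\mathcal{S}}

\title[Roots, rigid modules and Schurian modules]{Roots, rigid modules and Schurian modules over cluster-tilted algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a cluster-tilted algebra arising from an arbitrary acyclic quiver $Q$. We attach to each $\Lambda$-module $M$ an element $\alpha(M)$ of the root lattice of $Q$, and prove that Kac's theorem holds for $\Lambda$ with respect to this invariant. We show that a Schurian module $M$ is a smooth point of its module scheme, with $\dim\Ext^1_\Lambda(M,M)=1-q(\alpha(M))$, and that a rigid Schurian module is determined by its root, which is real. All module schemes of $\Lambda$ are generically reduced, so the rigid modules are exactly those with an open orbit. Finally, we show that in wild type an indecomposable rigid module need be neither $\tau$-rigid nor Schurian, in contrast to a result of Marsh and Reiten in tame type.
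\end{abstract}

\maketitle

\section*{Introduction}

The representations of an acyclic quiver $Q$ are governed by its root system and its quadratic form $q$. By Kac's theorem~\cite{Kac80,Kac82}, the dimension vectors of the indecomposable representations are the positive roots. A real root belongs to a single indecomposable, and an imaginary root $\alpha$ to a family with $1-q(\alpha)$ parameters. A Schurian representation is rigid precisely when its root is real, an indecomposable rigid representation is Schurian~\cite{HR82}, and a representation is rigid precisely when its orbit is open. These facts lie behind the description of the $c$-vectors and $d$-vectors of a cluster algebra with an acyclic initial seed.

If the seed is mutated, the path algebra is replaced by a cluster-tilted algebra $\Lambda=\End_{\C}(T)^{\opp}$, where $\C$ is the cluster category and $T$ can be taken to be a tilting module. The indecomposable $\Lambda$-modules can be read off from $\C$ by~\cite{BMR07}, and so can the $\tau$-rigid ones by~\cite{AIR14}. However, this correspondence changes endomorphism rings and self-extensions, so it does not identify the rigid or the Schurian modules. For preprojective $T$, Ringel~\cite{Ringel11} described the dimension vectors of the indecomposable $\Lambda$-modules in terms of roots; see also~\cite{AD13,GP12}. For $Q$ of tame type, Marsh and Reiten~\cite{MR16} located all rigid and all Schurian modules in the AR-quiver, and the $\tau$-rigid modules were studied further in~\cite{FG17}. For $Q$ of wild type, Marsh and Reiten examined several modules in one example, and raised the question of how far the similarity with the tame case extends.

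Here we allow $Q$ and $T$ to be arbitrary. The restriction of a $\Lambda$-module $M$ to the tilted algebra has the form $\Hom(T,G)\oplus\Ext^1(T,F)$, where $G$ is a torsion and $F$ a torsion-free representation of $Q$. We put $\alpha(M)=\dimv G+\dimv F$. In general this is not the dimension vector of the object of $\C$ corresponding to $M$, and it is not determined by the dimension vector of $M$. We prove the following.

\begin{enumerate}[(I)]
\item The vectors $\alpha(M)$, for $M$ indecomposable, are exactly the positive roots of $Q$. A real root belongs to a single indecomposable $\Lambda$-module, and an imaginary root $\alpha$ to a family with $1-q(\alpha)$ parameters. The dimension vectors of the indecomposable $\Lambda$-modules are the vectors $\dimv\Hom(T,Y)+\dimv\Ext^1(T,Y)$, where $Y$ is an indecomposable representation of $Q$.
\item A Schurian $\Lambda$-module $M$ is a smooth point of its module scheme, and $\dim\Ext^1_\Lambda(M,M)=1-q(\alpha(M))$. The Schurian modules with a given root form an irreducible variety, if there are any. An indecomposable rigid module is Schurian if and only if $\langle\dimv G,\dimv F\rangle=0$, and it is then determined by its root.
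\item Every module scheme of $\Lambda$ is generically reduced. In particular, a $\Lambda$-module is rigid if and only if its orbit is open.
\end{enumerate}

For the rigid modules which are not Schurian, the wild case is unlike the tame case. We reduce their classification to that of rigid homomorphisms between representations of $Q$, and we show that the latter problem, for any acyclic quiver, occurs in full for some cluster-tilted algebra. It follows that the result of~\cite{MR16} that an indecomposable rigid module is $\tau$-rigid or Schurian does not extend to wild type. We do not obtain a list of these modules. We also do not have a closed numerical description of the real roots whose module is Schurian; we give a test by linear algebra and a construction by reflection functors.

Our starting point is Ringel's observation~\cite{Ringel07,Ringel11} that modules over $\Lambda$ and representations of $Q$ are described by two dual bimodules. The bijection in Theorem~\ref{t:kac}(a) is due to him for preprojective $T$. To compare the two bimodules in general we use the counting method by which Kac proved independence of orientation. The key step for (II) adapts an argument of Happel and Ringel~\cite[Lemma 4.1]{HR82}. A statement like (III) was proved for gentle algebras without loops in~\cite{GLS22}.

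In Section~\ref{s:setup} we describe $\Lambda$-modules as triples and compute their extensions. We prove (I) in Section~\ref{s:roots}, (III) in Section~\ref{s:varieties} and (II) in Section~\ref{s:schurian}. Section~\ref{s:rigid} deals with arbitrary rigid modules, and Section~\ref{s:counter} contains the counter-example. For background on tilting theory and derived categories, see~\cite{ASS06,Happel88}.

\section{Setup}\label{s:setup}

In this section we fix notation, recall Ringel's description of the modules over a cluster-tilted algebra, and derive a formula for the dimensions of their extension groups.

Let $K$ be an algebraically closed field and $D=\Hom_K(-,K)$. All modules are finite dimensional. A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, it is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$, and it is \emph{Schurian} if $\End(M)\cong K$.

Let $Q$ be a finite acyclic quiver and $H=KQ$. We identify $H$-modules with representations of $Q$. The Euler form is
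$$\langle x,y\rangle=\sum_i x_iy_i-\sum_{a:i\to j}x_iy_j,$$
and $q(x)=\langle x,x\rangle$. Let $\DD$ be the bounded derived category of $H$, with AR-translate $\tau$. Unadorned $\Hom$ and $\Ext$ are taken in $\DD$, where we have Serre duality:
\begin{equation}\label{e:serre}
\Hom(X,\tau Y)\cong D\Ext^1(Y,X).
\end{equation}
If $Y$ is a module, then $\tau Y$ is the direct sum of its usual AR-translate and an object $I[-1]$ with $I$ injective. Here $I=0$ if $Y$ has no nonzero projective summand. Any map from a module to $\tau Y$ lands in the first summand.

Put $\Phi=\tau^{-1}[1]$ and let $\C=\DD/\Phi$ be the cluster category. We fix a basic tilting $H$-module $T=T_1\oplus\cdots\oplus T_n$ and set $\Lambda=\End_{\C}(T)^{\opp}$. Every cluster-tilted algebra has this form for suitable $Q$ and $T$, and
$$\Lambda=C\oplus E,\qquad C=\End(T)^{\opp},\qquad E=\Hom(T,\Phi T),$$
where $E$ is an ideal with $E^2=0$; see~\cite{BMRRT06}. The subcategories
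$$\G=\{Y:\Ext^1(T,Y)=0\},\qquad \F=\{Y:\Hom(T,Y)=0\}$$
form a torsion pair in $H$-mod. We write $0\to tY\to Y\to fY\to 0$ for the canonical sequence of a module $Y$. The derived equivalence given by $T$ restricts to an equivalence $\Hom(T,-)$ from the heart
$$\HH=\{G\oplus F[1]\,:\,G\in\G,\ F\in\F\}$$
to $C$-mod.

\begin{lemma}\label{l:action}
For $N,N'\in\HH$ there is a natural isomorphism
$$\Hom_C(E\otimes_C\Hom(T,N),\Hom(T,N'))\cong\Hom(\Phi N,N').$$
If $N=G\oplus F[1]$ and $N'=G'\oplus F'[1]$, then the right hand side is equal to $\Hom(\Phi G,F'[1])\cong\Hom(G,\tau F')$.
\end{lemma}
\begin{proof}
If $Y$ is a module, then $\Phi Y$ is a direct sum of modules shifted by at least $1$. This gives the second statement. It also shows that $\Hom(T,\Phi N[i])=0$ for $i>0$. Hence $\Hom(\Phi N,N')\cong\Hom_C(\Hom(T,\Phi N),\Hom(T,N'))$, and the functor $\Hom(T,\Phi -)$ is right exact on $\HH$. The natural map
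$$E\otimes_C\Hom(T,N)\to\Hom(T,\Phi N),\qquad \varepsilon\otimes x\mapsto\Phi(x)\varepsilon,$$
is bijective for $N=T$, and hence for all $N\in\HH$.
\end{proof}

\begin{definition}
A \emph{triple} $(G,F,\varphi)$ consists of $G\in\G$, $F\in\F$ and a map $\varphi:G\to\tau F$. A \emph{morphism} to $(G',F',\varphi')$ is a pair of maps $g:G\to G'$, $h:F\to F'$ with $(\tau h)\varphi=\varphi'g$.
\end{definition}

By~\eqref{e:serre} we may also regard $\varphi$ as a linear form on $\Ext^1(F,G)$. The following is due to Ringel~\cite{Ringel07,Ringel11}. We include the proof, as we need its notation.

\begin{proposition}\label{p:triples}
Each triple defines a $\Lambda$-module $M(G,F,\varphi)$ whose restriction to $C$ is $\Hom(T,G)\oplus\Ext^1(T,F)$, and every $\Lambda$-module is isomorphic to one of these. For $M=M(G,F,\varphi)$ and $M'=M(G',F',\varphi')$ we have
\begin{equation}\label{e:hom}
\Hom_\Lambda(M,M')=\Hom^0(M,M')\oplus\Ext^1(G,F'),
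\end{equation}
where $\Hom^0$ denotes the morphisms of triples. This gives a bijection on isomorphism classes which respects direct sums.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:action}, a $\Lambda$-module is given by an object $N=G\oplus F[1]$ of $\HH$ and a map $\psi:\Phi N\to N$, such that any two elements of $E$ act with composition zero. The only component of $\psi$ which can be nonzero is $\Phi G\to F[1]$, and this equals $\Phi(\varphi)$ for a unique $\varphi:G\to\tau F$. In particular, the condition on compositions holds for every $\psi$.

A map $v:N\to N'$ has components $g$, $h[1]$ and an element of $\Ext^1(G,F')$. It is $\Lambda$-linear when $v\psi=\psi'\Phi(v)$, that is, when $(\tau h)\varphi=\varphi'g$. This proves~\eqref{e:hom}. The second summands in~\eqref{e:hom} form an ideal of square zero, which gives the last statement.
\end{proof}

\begin{definition}
Let $M=M(G,F,\varphi)$. The \emph{type} of $M$ is $(\gamma,\rho)=(\dimv G,\dimv F)$. We set
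$$\alpha(M)=\gamma+\rho,\qquad e(M)=\dim\Ext^1(G,F)=-\langle\gamma,\rho\rangle,$$
where the last equality holds since $\Hom(G,F)=0$. For $M'=M(G',F',\varphi')$ we set
$$B(M,M')=\{u\in\Hom(F,G')\,:\,\varphi'u=0,\ (\tau u)\varphi=0\}.$$
We write $b(M,M')$ for the dimension of this space, and $b(M)=b(M,M)$.
\end{definition}

\begin{proposition}\label{p:ext}
Let $M,M'$ be $\Lambda$-modules of types $(\gamma,\rho)$, $(\gamma',\rho')$. Then
\begin{equation}\label{e:ext}
\begin{split}
\dim\Ext^1_\Lambda(M,M')={}&\dim\Hom^0(M,M')-\langle\gamma,\gamma'\rangle-\langle\rho,\rho'\rangle-\langle\rho',\gamma\rangle\\
&+b(M,M')+b(M',M).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{e:euler}
\dim\End_\Lambda(M)-\dim\Ext^1_\Lambda(M,M)=q(\alpha(M))+2e(M)-2b(M).
\end{equation}
\end{proposition}
\begin{proof}
Let $M,M'$ be given by $(N,\psi)$, $(N',\psi')$. For $i=0,1$ define
$$\delta^i:\Hom(N,N'[i])\to\Hom(\Phi N,N'[i]),\qquad \delta^i(\eta)=\eta\psi-\psi'[i]\Phi(\eta).$$
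We claim that there is an exact sequence
\begin{equation}\label{e:ses}
0\to\coker\delta^0\to\Ext^1_\Lambda(M,M')\to\ker\delta^1\to 0.
\end{equation}
An extension which splits over $C$ is given by a map $\Phi N\to N'$, and a change of splitting adds an element of $\im\delta^0$. This accounts for the first term.

Now let $N'\xrightarrow{\iota}Z\xrightarrow{\pi}N\xrightarrow{\eta}N'[1]$ be a triangle. It comes from an extension of $\Lambda$-modules if and only if there is $\chi:\Phi Z\to Z$ with $\chi\Phi(\iota)=\iota\psi'$ and $\pi\chi=\psi\Phi(\pi)$. If $\delta^1(\eta)=0$, such a map exists by the axioms for a triangulated category. Conversely, given $\chi$, complete $(\psi',\chi)$ to a morphism of triangles with third component $\psi''$. Then $\psi-\psi''$ factors through $\Phi N'[1]$. Since $\Hom(\Phi N'[1],N)=0$, we get $\psi=\psi''$ and so $\delta^1(\eta)=0$. This proves the claim.

Using Lemma~\ref{l:action} and~\eqref{e:serre}, we have
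\begin{align*}
\dim\coker\delta^0={}&\dim\Ext^1(F',G)-\dim\Hom(G,G')\\
&-\dim\Hom(F,F')+\dim\Hom^0(M,M').
\end{align*}
Up to signs, $\delta^1$ is the direct sum of the two maps
\begin{align}
\Hom(F,G')&\to\Hom(G,\tau G')\oplus\Hom(F,\tau F'), \label{e:first}\\
\Ext^1(G,G')\oplus\Ext^1(F,F')&\to\Ext^1(G,\tau F'), \label{e:second}
\end{align}
given by $u\mapsto((\tau u)\varphi,\varphi'u)$ and $(\eta_1,\eta_2)\mapsto(\tau\eta_2)\varphi-\varphi'[1]\eta_1$. The kernel of~\eqref{e:first} is $B(M,M')$. By the naturality of~\eqref{e:serre}, the transpose of~\eqref{e:second} is, up to signs, the map~\eqref{e:first} with $M$ and $M'$ interchanged. So the cokernel of~\eqref{e:second} has dimension $b(M',M)$, and
\begin{align*}
\dim\ker\delta^1={}&\dim\Ext^1(G,G')+\dim\Ext^1(F,F')-\dim\Hom(F',G)\\
&+b(M,M')+b(M',M).
\end{align*}
Now~\eqref{e:ext} follows from~\eqref{e:ses}. For~\eqref{e:euler} we use~\eqref{e:hom} together with the identity $q(\gamma)+q(\rho)+\langle\rho,\gamma\rangle=q(\alpha(M))+e(M)$.
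\end{proof}

\section{Roots}\label{s:roots}

We now compare the indecomposable $\Lambda$-modules with the indecomposable $H$-modules. Fix $G\in\G$ and $F\in\F$. The isomorphism classes of $H$-modules $Y$ with $tY\cong G$ and $fY\cong F$ correspond to the orbits of $\Aut(G)\times\Aut(F)$ on $\Ext^1(F,G)$. The isomorphism classes of triples $(G,F,\varphi)$ correspond to the orbits on the dual space. In both cases we say that the object \emph{lies over} $(G,F)$.

Let $\rep(\gamma)$ be the affine space of representations of $Q$ with dimension vector $\gamma$. Let $\PP(\gamma,\rho)$ be the open subset of $\rep(\gamma)\times\rep(\rho)$ consisting of the pairs $(G,F)$ with $G\in\G$, $F\in\F$. The space $\Ext^1(F,G)$ is the cokernel of the map
\begin{equation}\label{e:standard}
\bigoplus_i\Hom_K(F_i,G_i)\to\bigoplus_{a:i\to j}\Hom_K(F_i,G_j),\qquad (x_i)\mapsto(G_ax_i-x_jF_a).
\end{equation}
Let $\X(\gamma,\rho)$ be the variety of all $(G,F,\varphi)$, where $(G,F)\in\PP(\gamma,\rho)$ and $\varphi$ is a linear form on the target of~\eqref{e:standard} vanishing on the image. The orbits of $\Gamma=\GL(\gamma)\times\GL(\rho)$ on $\X(\gamma,\rho)$ correspond to the $\Lambda$-modules of type $(\gamma,\rho)$.

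Suppose that a connected algebraic group $A$ acts on a variety with connected stabilizers, and that $V$ is an $A$-stable constructible subset. Put
$$I(V)=\{(v,g)\in V\times A\,:\,gv=v\}.$$
The \emph{number of parameters} of $V$ is $\mu(V)=\dim I(V)-\dim A$, and we write $\nu(V)$ for the number of irreducible components of $I(V)$ of maximal dimension. If $\mu(V)=0$, then $V$ consists of exactly $\nu(V)$ orbits. If $\mu(V)>0$, the set of orbits has the cardinality of $K$. The stabilizers below are unit groups of finite dimensional algebras, so they are connected. We use Kac's theorem in the following form; see also~\cite{CB93,KR86}.

\begin{theorem}\cite{Kac80,Kac82}\label{t:classical}
The set $V$ of indecomposable representations in $\rep(\alpha)$ is nonempty if and only if $\alpha$ is a positive root of $Q$. In this case $\mu(V)=1-q(\alpha)$ and $\nu(V)=1$.
\end{theorem}

\begin{lemma}\label{l:frobenius}
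Suppose that $K$ is the algebraic closure of a finite field $k$ over which $T$ is defined, and let $\sigma$ be the Frobenius automorphism of $K$ over $k$. Then there is a $\sigma$-equivariant bijection between the isomorphism classes of indecomposable triples and those of indecomposable $H$-modules, such that corresponding objects lie over the same pair.
\end{lemma}
\begin{proof}
We construct the bijection by induction on $\dim G+\dim F$. Suppose that $\sigma^r$ fixes the isomorphism class of $(G,F)$, and let $k_r$ be the extension of $k$ of degree $r$. By Lang's theorem, we may assume that $G$ and $F$ are defined over $k_r$. Put $A=\Aut(G)\times\Aut(F)$ and $V=\Ext^1(F,G)$. Since $A$ and the stabilizers are connected, the $\sigma^r$-fixed orbits on $V$ correspond to the $A(k_r)$-orbits on $V(k_r)$, and similarly for $DV$.

Each element of $A(k_r)$ has fixed spaces of the same dimension on $V$ and on $DV$. So, by the orbit counting lemma, the two numbers of orbits agree. Thus equally many $\sigma^r$-fixed classes of triples and of $H$-modules lie over $(G,F)$. By induction and the Krull--Schmidt theorem, the decomposable ones are equal in number. Hence so are the indecomposable ones.

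Let $s\geq 1$ be minimal such that $\sigma^s$ fixes the class of $(G,F)$. Then $\sigma^s$ acts with finite orbits on the two sets of indecomposable classes over $(G,F)$, and each of its positive powers has the same finite number of fixed points on both. So there is a $\sigma^s$-equivariant bijection between them. We transport it by $\sigma$ to the other pairs in the $\sigma$-orbit of $(G,F)$.
\end{proof}

For a $\Gamma$-stable constructible subset $\Z$ of $\PP(\gamma,\rho)$, let $\X_\Z\subseteq\X(\gamma,\rho)$ and $\Y_\Z\subseteq\rep(\gamma+\rho)$ be the sets of indecomposable objects lying over a pair in $\Z$. They are constructible, and they are stable under $\Gamma$ and $\GL(\gamma+\rho)$ respectively.

\begin{proposition}\label{p:transfer}
The set $\X_\Z$ is nonempty if and only if $\Y_\Z$ is. In this case $\mu(\X_\Z)=\mu(\Y_\Z)$ and $\nu(\X_\Z)=\nu(\Y_\Z)$.
\end{proposition}
\begin{proof}
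Suppose first that $K$ is the algebraic closure of a finite field $k$, which we may choose so that $T$ and $\Z$ are defined over it. Let $V$ be either of the two sets, and $A$ the group acting on it. Then $|I(V)(k_r)|/|A(k_r)|$ is the number of $\sigma^r$-fixed orbits in $V$. If $V$ is nonempty, the Lang--Weil estimate shows that this number is asymptotic to $\nu(V)|k|^{r\mu(V)}$, as $r$ runs through the multiples of a suitable integer. The result follows from Lemma~\ref{l:frobenius}.

In general, $T$ and $\Z$ are defined over a finitely generated subring $R$ of $K$. After inverting a nonzero element of $R$, we may assume that at every geometric point of $\operatorname{Spec}R$ the module $T$ specializes to a tilting module and $\Z$ to a $\Gamma$-stable subset of $\PP(\gamma,\rho)$. By Chevalley's theorem, the sets $I(\X_\Z)$ and $I(\Y_\Z)$ at these points are the fibres of two constructible subsets of $R$-schemes of finite type. The dimension of such a fibre, and its number of components of maximal dimension, are constant over a dense open subset of $\operatorname{Spec}R$. This subset contains a point with finite residue field, to which the first paragraph applies.
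\end{proof}

In the following theorem, the indecomposable $\Lambda$-modules with $\alpha(M)=\alpha$ are regarded as a subset of the disjoint union of the $\X(\gamma,\rho)$ with $\gamma+\rho=\alpha$. For such a union, $\mu$ is the maximum of its values on the pieces, and $\nu$ is the sum of its values on the pieces where this maximum is attained.

\begin{theorem}\label{t:kac}
Let $Q$ be an acyclic quiver, $T$ a tilting $KQ$-module and $\Lambda$ the corresponding cluster-tilted algebra.
\begin{enumerate}[(a)]
\item There is a bijection $Y\mapsto M_Y$ between the isomorphism classes of indecomposable $KQ$-modules and those of indecomposable $\Lambda$-modules, such that $M_Y\cong M(tY,fY,\varphi)$ for some $\varphi$. In particular, the dimension vectors of the indecomposable $\Lambda$-modules are the vectors
$$\big(\dim\Hom(T_i,Y)+\dim\Ext^1(T_i,Y)\big)_{1\leq i\leq n}$$
with $Y$ indecomposable.
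\item There is an indecomposable $\Lambda$-module $M$ with $\alpha(M)=\alpha$ if and only if $\alpha$ is a positive root of $Q$.
\item If $\alpha$ is a positive root, then the set of these modules has $\mu=1-q(\alpha)$ and $\nu=1$. In particular, if $\alpha$ is real there is exactly one of them, up to isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{p:transfer} with $\Z$ the orbit of a pair $(G,F)$. It shows that the two sets of indecomposable classes over $(G,F)$ have the same cardinality. This gives (a), since $\Hom(T,tY)\cong\Hom(T,Y)$ and $\Ext^1(T,fY)\cong\Ext^1(T,Y)$. Next take $\Z=\PP(\gamma,\rho)$. For $\gamma+\rho=\alpha$, the sets $\Y_\Z$ partition the indecomposable representations in $\rep(\alpha)$. So (b) and (c) follow from Theorem~\ref{t:classical}.
\end{proof}

\section{Module schemes}\label{s:varieties}

In this section we show that a module with $b(M)=0$ is a smooth point of its module scheme, and that such modules are dense.

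Let $\rep(\Lambda,d)$ be the scheme of $\Lambda$-modules with dimension vector $d$. By Voigt's lemma (see~\cite{Gabriel75}), the tangent space at $M$, modulo the tangent space to the orbit, is $\Ext^1_\Lambda(M,M)$. So, by~\eqref{e:euler}, the tangent space at $M$ has dimension
\begin{equation}\label{e:tangent}
\dim\GL(d)-q(\alpha(M))-2e(M)+2b(M).
\end{equation}

Fix a type $(\gamma,\rho)$ with $\PP(\gamma,\rho)$ nonempty, and put $\alpha=\gamma+\rho$ and $e=-\langle\gamma,\rho\rangle$. All modules of this type have the same dimension vector $d$. Counting the variables and the equations for $\varphi$ in~\eqref{e:standard}, we see that each irreducible component of $\X(\gamma,\rho)$ has dimension at least
\begin{equation}\label{e:lower}
\dim\PP(\gamma,\rho)-\langle\rho,\gamma\rangle=\dim\Gamma-q(\alpha)-e.
\end{equation}

\begin{lemma}\label{l:family}
The variety $\X(\gamma,\rho)$ is covered by open sets $U$ admitting a morphism $U\to\rep(\Lambda,d)$ which sends each triple to a module isomorphic to $M(G,F,\varphi)$. The nonempty fibres of the induced map $\pi_U:\GL(d)\times U\to\rep(\Lambda,d)$ have dimension $\dim\Gamma+e$.
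\end{lemma}
\begin{proof}
The spaces $\Hom(T_i,G)$ and $\Hom(F,\tau T_i)\cong D\Ext^1(T_i,F)$ have constant dimension on $\PP(\gamma,\rho)$, so they form vector bundles. We choose the sets $U$ so that these are trivial. The action of $C$ is given by composition. An element $\varepsilon\in E$ sends $x\in\Hom(T,G)$ to $\Phi(\varphi x)\varepsilon\in\Ext^1(T,F)$. Up to a fixed sign, this is the linear form
$$y\mapsto\varphi(x[1]\circ\tau\varepsilon\circ y)$$
on $\Hom(F,\tau T)$. If we represent $\tau\varepsilon\in\Ext^1(\tau T,T)$ by a fixed cocycle as in~\eqref{e:standard}, this expression is polynomial in $x$, $y$ and $\varphi$. This gives the morphism.

A nonempty fibre $\pi_U^{-1}(M)$ projects onto an open subset of a $\Gamma$-orbit, which has dimension $\dim\Gamma-\dim\Hom^0(M,M)$. The fibres of this projection have dimension $\dim\End_\Lambda(M)$. Now use~\eqref{e:hom}.
\end{proof}

\begin{proposition}\label{p:smooth}
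If $b(M)=0$, then $\rep(\Lambda,d)$ is smooth at $M$, of dimension $\dim\GL(d)-q(\alpha(M))-2e(M)$.
\end{proposition}
\begin{proof}
Choose $U$ as in Lemma~\ref{l:family}, and an irreducible component $U'$ of $U$ containing a triple for $M$. The set $\pi_U(\GL(d)\times U')$ is irreducible and contains $M$. By~\eqref{e:lower} and Lemma~\ref{l:family}, its dimension is at least $\dim\GL(d)-q(\alpha)-2e$. By~\eqref{e:tangent}, this number is the dimension of the tangent space at $M$.
\end{proof}

\begin{lemma}\label{l:deform}
Suppose that $b(M)\neq 0$. Then there is a morphism $K\to\rep(\Lambda,d)$, $z\mapsto M_z$, such that $M_0\cong M$ and $\dim\End_C(M_z)<\dim\End_C(M)$ for $z\neq 0$.
\end{lemma}
\begin{proof}
Let $0\neq u\in B(M,M)$ and form a triangle
$$F\xrightarrow{u}G\xrightarrow{\iota}Z\xrightarrow{\pi}F[1].$$
Then $Z\in\HH$, and the $C$-module $\Hom(T,Z)$ is a non-split extension with submodule $V_1=\Hom(T,G)$ and quotient $V_2=\Ext^1(T,F)$. So its endomorphism ring has smaller dimension than $\End_C(V_1\oplus V_2)=\End_C(M)$.

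The map $\psi=\Phi(\varphi):\Phi G\to F[1]$ satisfies $u[1]\psi=0$ and $\psi\Phi(u)=0$. By the first equation, $\psi=\pi\psi_1$ for some $\psi_1:\Phi G\to Z$. By the second, $\psi_1\Phi(u)$ factors through a map $\Phi F\to G$, and any such map is zero. Hence there is $\chi:\Phi Z\to Z$ with $\pi\chi\Phi(\iota)=\psi$.

As in Proposition~\ref{p:triples}, $\chi$ makes $\Hom(T,Z)$ into a $\Lambda$-module. Choose a vector space splitting $\Hom(T,Z)=V_1\oplus V_2$ compatible with the idempotents of $C$. Let $(c_{ij})$ and $(\varepsilon_{ij})$ be the block matrices by which $c\in C$ and $\varepsilon\in E$ act. Define $M_z$ by
$$c\mapsto\begin{pmatrix}c_{11}&zc_{12}\\0&c_{22}\end{pmatrix},\qquad
\varepsilon\mapsto\begin{pmatrix}z\varepsilon_{11}&z^2\varepsilon_{12}\\ \varepsilon_{21}&z\varepsilon_{22}\end{pmatrix}.$$
For $z\neq 0$, this is obtained from $\Hom(T,Z)$ by conjugating by $\operatorname{diag}(z,1)$ and twisting by the automorphism $c+\varepsilon\mapsto c+z\varepsilon$ of $\Lambda$. So it is a $\Lambda$-module whose restriction to $C$ is isomorphic to $\Hom(T,Z)$. Since $\pi\chi\Phi(\iota)=\psi$, we have $M_0\cong M$.
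\end{proof}

\begin{theorem}\label{t:reduced}
Let $\Lambda$ be a cluster-tilted algebra. Then each scheme $\rep(\Lambda,d)$ is generically reduced. A $\Lambda$-module is rigid if and only if its orbit is open.
\end{theorem}
\begin{proof}
Let $W$ be an irreducible component. The points of $W$ which lie on no other component, and at which $\dim\End_C(-)$ takes its least value on $W$, form a dense open subset. Let $M$ be such a point. Any irreducible curve through $M$ lies in $W$, so $b(M)=0$ by Lemma~\ref{l:deform}. Hence the scheme is smooth at $M$ by Proposition~\ref{p:smooth}.

It follows that an open orbit consists of smooth points, and Voigt's lemma shows that the corresponding module is rigid. The converse holds over any algebra, again by Voigt's lemma.
\end{proof}

\section{Schurian modules}\label{s:schurian}

We next show that, for a Schurian module, both correction terms in~\eqref{e:euler} vanish. For $e(M)$ this is clear from~\eqref{e:hom}. For $b(M)$ we have the following.

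\begin{lemma}\label{l:key}
If $M$ is indecomposable and $e(M)=0$, then $b(M)=0$.
\end{lemma}
\begin{proof}
Let $M=M(G,F,\varphi)$ and suppose that $0\neq u\in B(M,M)$. Then $G$ and $F$ are nonzero. Write $u=ip$, with $p:F\to L$ surjective and $i:L\to G$ the inclusion of the image. Since $\varphi u=0$, we have $\varphi i=0$. The map $\Hom(G,\tau L)\to\Hom(G,\tau G)$ is dual to the surjection $\Ext^1(G,G)\to\Ext^1(L,G)$, so it is injective. Since $(\tau u)\varphi=0$, we get $(\tau p)\varphi=0$.

As $H$ is hereditary, the sequence $0\to L\to G\to G/L\to 0$ is the pushout along $p$ of a sequence $0\to F\to Z\to G/L\to 0$. We obtain an exact sequence
$$0\to F\to L\oplus Z\to G\to 0$$
in which the components involving $L$ are $p$ and $i$. It splits, because $e(M)=0$. Hence there are maps $r:L\to F$ and $s:G\to L$ with
\begin{equation}\label{e:split}
pr+si=\operatorname{id}_L.
\end{equation}
For any $x\in\End(L)$, the first paragraph shows that $(0,rxp)$ and $(ixs,0)$ are endomorphisms of the triple $(G,F,\varphi)$. They are not invertible and $M$ is indecomposable, so they are nilpotent. Thus $xpr$ and $xsi$ are nilpotent for every $x$. Therefore $pr$ and $si$ lie in the radical of $\End(L)$, contradicting~\eqref{e:split}.
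\end{proof}

\begin{lemma}\label{l:type}
Suppose that $\PP(\gamma,\rho)$ is nonempty and $\langle\gamma,\rho\rangle=0$, and put $\alpha=\gamma+\rho$. Then $\dimv tY=\gamma$ for general $Y\in\rep(\alpha)$. In particular, $\alpha$ determines $\gamma$ and $\rho$.
\end{lemma}
\begin{proof}
The pairs $(Y,G)$, with $Y\in\rep(\alpha)$ and $G$ a submodule of dimension vector $\gamma$, form a vector bundle over a product of Grassmannians. Its total space has dimension $\dim\rep(\alpha)+\langle\gamma,\rho\rangle=\dim\rep(\alpha)$. The pairs with $G\in\G$ and $Y/G\in\F$ form a nonempty open subset. On this subset $G=tY$, so the projection to $\rep(\alpha)$ is injective, and hence dominant.
\end{proof}

\begin{theorem}\label{t:schurian}
Let $M$ be an indecomposable module of type $(\gamma,\rho)$ over the cluster-tilted algebra $\Lambda$, with dimension vector $d$ and root $\alpha=\gamma+\rho$.
\begin{enumerate}[(a)]
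\item If $M$ is Schurian, then $\dim\Ext^1_\Lambda(M,M)=1-q(\alpha)$, and
$$d_i=\dim\Hom(T_i,Y)+\dim\Ext^1(T_i,Y)$$
for general $Y\in\rep(\alpha)$. In particular, $M$ is rigid if and only if $\alpha$ is real, and then $\alpha$ determines $M$ up to isomorphism.
\item If $M$ is rigid, then it is Schurian if and only if $\langle\gamma,\rho\rangle=0$.
\item The open subscheme of Schurian modules in $\rep(\Lambda,d)$ is smooth. Two Schurian $\Lambda$-modules lie in the same connected component of such a subscheme if and only if they have the same root.
\end{enumerate}
\end{theorem}
\begin{proof}
If $M$ is Schurian, then $e(M)=0$, since $\Ext^1(G,F)$ is a nilpotent ideal of $\End_\Lambda(M)$. Whenever $e(M)=0$, Lemma~\ref{l:key} and~\eqref{e:euler} give
\begin{equation}\label{e:hereditary}
\dim\End_\Lambda(M)-\dim\Ext^1_\Lambda(M,M)=q(\alpha).
\end{equation}
So (a) follows from Lemma~\ref{l:type} and Theorem~\ref{t:kac}. If $M$ is rigid and $e(M)=0$, then $\dim\End_\Lambda(M)=q(\alpha)$ by~\eqref{e:hereditary}. This is at most $1$, because $\alpha$ is a root. This proves (b).

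Smoothness in (c) follows from Lemma~\ref{l:key} and Proposition~\ref{p:smooth}. Suppose that $M$ is Schurian. By Lemma~\ref{l:type}, every Schurian module with root $\alpha$ has type $(\gamma,\rho)$. The corresponding triples form an open subset $\Sch$ of $\X(\gamma,\rho)$, and $I(\Sch)\cong\Sch\times K^*$. By~\eqref{e:lower}, each component of $I(\Sch)$ has dimension at least $\dim\Gamma+1-q(\alpha)$. Theorem~\ref{t:kac}(c) now shows that $\Sch$ is irreducible, of dimension $\dim\Gamma-q(\alpha)$.

By Lemma~\ref{l:family}, the Schurian modules with root $\alpha$ therefore form an irreducible constructible subset $\Sch_\alpha$ of $\rep(\Lambda,d)$, of dimension $\dim\GL(d)-q(\alpha)$. By Proposition~\ref{p:smooth}, it is dense in a connected component of the smooth subscheme of Schurian modules. The sets $\Sch_\alpha$ for the various roots partition this subscheme, and two of them cannot be dense in the same component. So each is a whole component.
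\end{proof}

\begin{corollary}\label{c:list}
The rigid Schurian $\Lambda$-modules are the modules $M(tY,fY,\varphi)$ such that:
\begin{enumerate}[(a)]
\item $Y$ is an indecomposable $H$-module whose dimension vector is a real root;
\item $\Ext^1(tY,fY)=0$;
\item the only endomorphisms of the triple $(tY,fY,\varphi)$ are the scalars.
\end{enumerate}
For fixed $Y$, condition (c) holds for some $\varphi$ if and only if it holds for general $\varphi$, and the resulting module is then unique up to isomorphism.
\end{corollary}
\begin{proof}
This follows from Theorems~\ref{t:kac} and~\ref{t:schurian}(a) together with~\eqref{e:hom}, noting that (c) is an open condition on $\varphi$.
\end{proof}

These modules can also be constructed recursively. Write the linear form $\varphi$ as $(\xi_a)\mapsto\sum_a\tr(\varphi_a\xi_a)$, where $\varphi_a:G_j\to F_i$ for $a:i\to j$. Let the reverse arrow $a^*$ act on $G\oplus F$ by $\varphi_a$ on $G$ and by zero on $F$. The condition that $\varphi$ vanishes on the image of~\eqref{e:standard} is then the preprojective relation. So we obtain a module $\widehat M$ over the preprojective algebra $\Pi$ of $Q$, with dimension vector $\alpha(M)$.

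\begin{proposition}
A $\Lambda$-module $M$ is Schurian if and only if $e(M)=0$ and $\widehat M$ is Schurian. If $M$ is rigid and Schurian, then $\widehat M$ is obtained from a simple $\Pi$-module $S_i$ by a sequence of reflection functors.
\end{proposition}
\begin{proof}
An $H$-endomorphism of $G\oplus F$ has components $g$, $h$ and $u:F\to G$. It is $\Pi$-linear if and only if $h\varphi_a=\varphi_ag$, $\varphi_au=0$ and $u\varphi_a=0$ for all $a$. By~\eqref{e:serre} this gives $\End_\Pi(\widehat M)=\Hom^0(M,M)\oplus B(M,M)$. The first statement follows from~\eqref{e:hom} and Lemma~\ref{l:key}.

Let $X$ be a Schurian $\Pi$-module, not one of the $S_i$, whose dimension vector $\beta$ satisfies $q(\beta)=1$. There is a vertex $i$ such that the simple reflection $s_i$ decreases $\beta$. Then the complex $X_i\to\bigoplus_jX_j\to X_i$ given by the arrows at $i$ has positive Euler characteristic, so $S_i$ is a submodule or a quotient of $X$. It cannot be both. The two reflection functors at $i$ give inverse equivalences between the modules with no submodule $S_i$ and those with no quotient $S_i$, and act on their dimension vectors by $s_i$; see~\cite[\S2]{BK12}. So $X$ is the reflection of a Schurian module of smaller dimension vector $s_i\beta$, and the second statement follows by induction.
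\end{proof}

\begin{example}
We consider the running example of~\cite{MR16}. Here $Q$ has arrows $1\to2\to3\to4$ and $1\to4$. The tube of rank $3$ has quasisimple modules $E_0=S_3$, $E_1=S_2$ and a module $E_2$ supported on $\{1,4\}$. Write $E_i[l]$ for the module with quasisocle $E_i$ and quasilength $l$, and let $T=P_1\oplus E_2\oplus E_1[2]\oplus P_4$. In each row of the following table we take the triple $(tY,fY,\varphi)$, with $\varphi\neq0$ when $fY\neq 0$.
$$
\begin{array}{c|c|c|c|c|c|l}
Y&tY&fY&\dimv M&q(\alpha)&e(M)&\\ \hline
E_2&E_2&0&(1,1,1,1)&1&0&\text{rigid, Schurian}\\
E_0[5]&E_0[3]&E_0[2]&(1,1,1,1)&1&0&\text{rigid, Schurian}\\
E_1[2]&E_1[2]&0&(1,0,1,1)&1&0&\text{rigid, Schurian}\\
E_0[4]&E_0[3]&E_0&(1,0,1,1)&1&0&\text{rigid, Schurian}\\
E_0[3]&E_0[3]&0&(1,0,0,1)&0&0&\text{Schurian, not rigid}\\
E_2[3]&E_2&E_0[2]&(1,2,2,1)&0&1&\text{rigid, not Schurian}
\end{array}
$$
So the root separates rigid Schurian modules with the same dimension vector. The second and fourth rows show that it need not be a Schur root of $Q$.
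\end{example}

\section{Rigid modules}\label{s:rigid}

We now turn to rigid modules which need not be Schurian. Let $\Delta$ be the algebra of triangular $2\times2$ matrices over $H$, so that a $\Delta$-module is a homomorphism $w:X\to X'$ of $H$-modules. There is a standard exact sequence
\begin{equation}\label{e:morphisms}
\begin{split}
0&\to\End_\Delta(w)\to\End(X)\oplus\End(X')\to\Hom(X,X')\to\Ext^1_\Delta(w,w)\\
&\to\Ext^1(X,X)\oplus\Ext^1(X',X')\to\Ext^1(X,X')\to\Ext^2_\Delta(w,w)\to0.
\end{split}
\end{equation}
As $\Ext^1$ is right exact in each variable, it gives $\Ext^2_\Delta(w,w)\cong\Ext^1(\ker w,\coker w)$.

If $F$ has a projective summand $P$, then $M(0,P,0)$ is a summand of $M(G,F,\varphi)$, and $M(0,P,0)$ is rigid by~\eqref{e:ext}. Otherwise $\tau F$ is a module, and $\varphi:G\to\tau F$ is a $\Delta$-module.

\begin{proposition}\label{p:morphism}
Let $M=M(G,F,\varphi)$, where $F$ has no nonzero projective summand. Then
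$$\dim\Ext^1_\Lambda(M,M)=\dim\Ext^1_\Delta(\varphi,\varphi)+\dim\Ext^1(\ker\varphi,\coker\varphi).$$
\end{proposition}
\begin{proof}
By~\eqref{e:morphisms}, $\Ext^2_\Delta(\varphi,\varphi)$ is the cokernel of~\eqref{e:second} for $M'=M$, so it has dimension $b(M)$. We have $\End_\Delta(\varphi)\cong\Hom^0(M,M)$, as well as $q(\dimv\tau F)=q(\rho)$ and $\langle\gamma,\dimv\tau F\rangle=-\langle\rho,\gamma\rangle$. Hence~\eqref{e:morphisms} gives
$$\dim\Ext^1_\Delta(\varphi,\varphi)=\dim\Hom^0(M,M)-q(\gamma)-q(\rho)-\langle\rho,\gamma\rangle+b(M).$$
The result follows by comparison with~\eqref{e:ext}.
\end{proof}

\begin{corollary}
An indecomposable rigid $\Lambda$-module $M(G,F,\varphi)$ is determined, among such modules, by the dimension vectors of $G$, $F$ and $\im\varphi$.
\end{corollary}
\begin{proof}
Consider two such modules with the same three vectors. If one of them is $M(0,P,0)$ with $P$ projective, their common root is real, and we use Theorem~\ref{t:kac}(c). Otherwise, Proposition~\ref{p:morphism} gives two rigid $\Delta$-modules with the same dimension vector and the same ranks at all vertices of $Q$.

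The $\Delta$-modules with these dimensions and ranks form an irreducible variety. Indeed, the tuples of linear maps with the given ranks form a single orbit under base change, and for a fixed tuple the pairs of representations making it a homomorphism form a vector space. Our two modules have open orbits in this variety, so they are isomorphic.
\end{proof}

We show that every homomorphism of quiver representations occurs in this way. Let $Q'$ be an acyclic quiver with at least two vertices. Form $Q$ by adding vertices $0$ and $\infty$, together with arrows $0\to i$ and $i\to\infty$ for each vertex $i$ of $Q'$. Then $0$ is the only source of $Q$ and $\infty$ is the only sink. Let $J$ be the direct sum of the indecomposable injective representations of $Q\setminus\{0\}$, regarded as an $H$-module, and put
\begin{equation}\label{e:T}
T=P_0\oplus\tau^{-1}J.
\end{equation}

\begin{lemma}\label{l:universal}
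The object $T$ is a tilting $H$-module. For each representation $W$ of $Q'$, we have $W\in\F$ and $\tau W\in\G$.
\end{lemma}
\begin{proof}
Every nonzero injective $H$-module is nonzero at the vertex $0$, so $\tau^{-1}J$ is a module. It is rigid, and $\Ext^1(\tau^{-1}J,P_0)\cong D\Hom(P_0,J)=0$. Counting summands, we see that $T$ is tilting. By~\eqref{e:serre}, $\F$ consists of the modules which vanish at $0$. Hence $\G$ consists of the modules whose top is supported at $0$. In particular $W\in\F$, and $\G$ contains the injective modules.

Since $W$ vanishes at $\infty$, it has no nonzero projective summand. So $\tau$ takes exact sequences of representations of $Q'$ to exact sequences, and we may assume that $W=S_i$ is simple. There is an exact sequence
$$0\to\tau S_i\to\bigoplus_{i\to j}I_j\to I_i\to0,$$
where the sum runs over the arrows of $Q$ starting at $i$. The component $I_\infty\to I_i$ is surjective; let $L$ be its kernel. Then $\tau S_i/L$ is injective. Also $L$ has simple socle $S_\infty$, and $L/S_\infty$ is the direct sum of the $I_j$ for the vertices $j\neq i$ of $Q'$. This sum is nonzero, so it has the same top as $L$. Hence $L\in\G$, and so $\tau S_i\in\G$.
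\end{proof}

\begin{theorem}\label{t:universal}
Let $Q'$ be an acyclic quiver with at least two vertices, and $\Delta'$ the algebra of triangular $2\times 2$ matrices over $KQ'$. Let $\Lambda$ be the cluster-tilted algebra given by~\eqref{e:T}. For a $\Delta'$-module $w:W\to W'$, put $M_w=M(\tau W,W',\tau w)$. Then $w\mapsto M_w$ is injective on isomorphism classes and preserves indecomposability, and
$$\dim\Ext^1_\Lambda(M_w,M_w)=\dim\Ext^1_{\Delta'}(w,w)+\dim\Ext^2_{\Delta'}(w,w).$$
\end{theorem}
\begin{proof}
The module $M_w$ is defined by Lemma~\ref{l:universal}. Both $\tau$ and the inclusion of $KQ'$-mod in $H$-mod preserve $\Hom$ and $\Ext^1$. So the statements follow from Propositions~\ref{p:triples} and~\ref{p:morphism}, on comparing the sequences~\eqref{e:morphisms} for $w$ and $\tau w$.
\end{proof}

\begin{remark}
If $Q'$ is of type $A_m$, then $\Delta'$ is the commutative ladder with $2m$ vertices. So a list of the rigid modules over all cluster-tilted algebras would contain a list of the modules without first or second self-extensions over all commutative ladders.
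\end{remark}

\section{A counter-example}\label{s:counter}

Marsh and Reiten~\cite{MR16} proved that, in finite or tame type, each indecomposable rigid $\Lambda$-module is $\tau$-rigid or Schurian. The smallest connected case of Theorem~\ref{t:universal} shows that the assumption on the type cannot be dropped.

\begin{example}\label{ex:counter}
Let $Q'$ be the quiver $1\to2$. Then $Q$ has vertices $0,1,2,\infty$ and arrows
$$0\to1,\qquad 0\to2,\qquad 1\to2,\qquad 1\to\infty,\qquad 2\to\infty.$$
Let $F$ be the indecomposable representation of $Q'$ of dimension $2$, let $w:S_2\to F$ be the inclusion of its socle, and put $M=M_w$. We have $G=\tau S_2=\ker(I_\infty\to I_2)$, so the type of $M$ is given by
$$\gamma=(1,1,0,1),\qquad\rho=(0,1,1,0).$$
Thus $q(\alpha(M))=-1$ and $e(M)=2$. As $\End_{\Delta'}(w)\cong K$, the module $M$ is indecomposable, and $\dim\End_\Lambda(M)=3$ by~\eqref{e:hom}. The sequence~\eqref{e:morphisms} gives $\Ext^1_{\Delta'}(w,w)=0$ and $\Ext^2_{\Delta'}(w,w)=0$. So $M$ is rigid by Theorem~\ref{t:universal}.

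Now let $S=M(0,S_2,0)$ and $\rho'=\dimv S_2$. Since $\Ext^1(T,S_2)\cong D\Hom(S_2,J)$ has dimension $1$, the module $S$ is simple. We have
$$\langle\gamma,\rho'\rangle=-2,\qquad\langle\rho,\rho'\rangle=0,\qquad\langle\rho',\gamma\rangle=-1.$$
By~\eqref{e:hom}, the first equation gives $\Hom_\Lambda(M,S)\neq0$, so $S$ is a quotient of $M$. By~\eqref{e:ext}, the other two give $\Ext^1_\Lambda(M,S)\neq0$. But if $M$ were $\tau$-rigid, then $\Ext^1_\Lambda(M,-)$ would vanish on all quotients of $M$, by~\cite[Prop.~5.8]{AS81}.
\end{example}

We have shown the following.

\begin{proposition}
There is a cluster-tilted algebra with four simple modules having an indecomposable rigid module which is neither $\tau$-rigid nor Schurian.
\end{proposition}

\begin{thebibliography}{BMRRT06}

\bibitem[AIR14]{AIR14} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

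\bibitem[AD13]{AD13} I. Assem and G. Dupont, \emph{Modules over cluster-tilted algebras determined by their dimension vectors}, Comm. Algebra \textbf{41} (2013); arXiv:1202.5698.

\bibitem[ASS06]{ASS06} I. Assem, D. Simson and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras}, Vol.~1, Cambridge University Press, 2006.

\bibitem[AS81]{AS81} M. Auslander and S. O. Smal\o, \emph{Almost split sequences in subcategories}, J. Algebra \textbf{69} (1981), 426--454.

\bibitem[BK12]{BK12} P. Baumann and J. Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory \textbf{16} (2012), 152--188.

\bibitem[BMRRT06]{BMRRT06} A. B. Buan, R. J. Marsh, M. Reineke, I. Reiten and G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem[BMR07]{BMR07} A. B. Buan, R. J. Marsh and I. Reiten, \emph{Cluster-tilted algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 323--332.

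\bibitem[CB93]{CB93} W. Crawley-Boevey, \emph{Geometry of representations of algebras}, lecture notes, 1993.

\bibitem[FG17]{FG17} C. Fu and S. Geng, \emph{On indecomposable $\tau$-rigid modules over cluster-tilted algebras of tame type}, arXiv:1705.10939.

\bibitem[Ga75]{Gabriel75} P. Gabriel, \emph{Finite representation type is open}, in: Representations of algebras, Lecture Notes in Math. \textbf{488}, Springer, 1975, 132--155.

\bibitem[GLS22]{GLS22} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{Schemes of modules over gentle algebras and laminations of surfaces}, Selecta Math. (N.S.) \textbf{28} (2022).

\bibitem[GP12]{GP12} S. Geng and L. Peng, \emph{The dimension vectors of indecomposable modules of cluster-tilted algebras and the Fomin--Zelevinsky denominators conjecture}, Acta Math. Sin. (Engl. Ser.) \textbf{28} (2012), 581--586.

\bibitem[Ha88]{Happel88} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge University Press, 1988.

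\bibitem[HR82]{HR82} D. Happel and C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem[Ka80]{Kac80} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem[Ka82]{Kac82} V. G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory, II}, J. Algebra \textbf{78} (1982), 141--162.

\bibitem[KR86]{KR86} H. Kraft and C. Riedtmann, \emph{Geometry of representations of quivers}, in: Representations of algebras (Durham, 1985), London Math. Soc. Lecture Note Ser. \textbf{116}, Cambridge University Press, 1986, 109--145.

\bibitem[MR16]{MR16} R. J. Marsh and I. Reiten, \emph{Rigid and Schurian modules over cluster-tilted algebras of tame type}, Math. Z. \textbf{284} (2016); arXiv:1412.6405.

\bibitem[Ri07]{Ringel07} C. M. Ringel, \emph{Some remarks concerning tilting modules and tilted algebras. Origin. Relevance. Future}, in: Handbook of tilting theory, London Math. Soc. Lecture Note Ser. \textbf{332}, Cambridge University Press, 2007.

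\bibitem[Ri11]{Ringel11} C. M. Ringel, \emph{Cluster-concealed algebras}, Adv. Math. \textbf{226} (2011), 1513--1537.

\end{thebibliography}

\end{document}
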